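\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title[Harmonic diffeomorphisms and conformal types]{Harmonic diffeomorphisms and the conformal types of open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

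\begin{document}

\begin{abstract}
Heinz proved that there is no harmonic diffeomorphism from the disk onto the Euclidean plane. Mazet, Rodr\'iguez and Rosenberg conjectured that the same holds for every complete parabolic metric on the plane. We show that the conjecture fails, even for metrics of bounded negative curvature. More generally, every orientation-preserving homeomorphism between two open Riemann surfaces can be approximated by a diffeomorphism which is harmonic for some complete conformal metric of bounded negative curvature on the target. We also prove the conjecture, with no curvature assumption, for targets which satisfy the area growth criterion for parabolicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an open Riemann surface, and let $Y$ be a complete oriented Riemannian surface. The surface $X$ is called \textit{parabolic} if every negative subharmonic function on it is constant, and $Y$ is called parabolic if its underlying Riemann surface is. Suppose that there is a harmonic diffeomorphism from $X$ onto $Y$. A basic problem, raised by Schoen \cite{Sch93}, is to determine how the two conformal structures are related.

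Heinz \cite{Hei52} showed that there is no harmonic diffeomorphism from the unit disk $\D$ onto the Euclidean plane, and deduced Bernstein's theorem on minimal graphs. Schoen \cite{Sch93} extended this to targets of nonnegative curvature. Mazet, Rodr\'iguez and Rosenberg \cite[Section 3]{MRR19} proved that $X$ is parabolic whenever the negative part of the curvature of $Y$ satisfies
\begin{equation}\label{eq:MRR}
 \int_{B(y_0,r)}K^-\,dA\leq C\log(2+r).
\end{equation}
In all of these results $Y$ is parabolic, and they proposed the following.

\begin{conjecture*}[{\cite[Section 1]{MRR19}}]
There is no harmonic diffeomorphism from $\D$ onto $\R^2$ with a complete parabolic metric.
\end{conjecture*}

On the other hand, harmonic diffeomorphisms are known to change the conformal structure in other ways. Markovic \cite{Mar02} found one between hyperbolic surfaces which are not quasiconformally equivalent. Collin and Rosenberg \cite{CR10} constructed one from $\C$ onto the hyperbolic plane, and their result was extended to other targets in \cite{GR10,MRR19}. In these three papers the domain is parabolic and the target is not. Alarc\'on and Souam \cite{AS14} gave examples from non-parabolic domains onto finitely punctured round spheres, which are parabolic but incomplete.

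In this paper, we show that for complete negatively curved targets there is no relation at all between the two conformal structures.

\begin{maintheorem}
Let $F\colon X\to Y$ be an orientation-preserving homeomorphism between open Riemann surfaces. Let $d$ be the distance function of any complete Riemannian metric on $Y$, and let $\eps\colon X\to(0,1]$ be continuous. Then there exist a smooth complete conformal metric $g_Y$ on $Y$ and a harmonic diffeomorphism $u$ from $X$ onto $(Y,g_Y)$ such that
\begin{equation*}
 -\eps(p)<K_{g_Y}(u(p))<0\quad\text{and}\quad d(u(p),F(p))<\eps(p)
\end{equation*}
for every $p\in X$. Moreover, $(Y,g_Y)\times\R$ contains an entire minimal graph which is conformally equivalent to $X$.
\end{maintheorem}

The topology of $X$ is arbitrary, and $u$ is homotopic to $F$ when $\eps$ is small enough. The metric $g_Y$ is part of the conclusion; by Heinz's theorem it cannot be prescribed. Taking $X=\D$ and $Y=\C$, we obtain the following.

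\begin{corollary}\label{cor:counter}
The conjecture is false. There is a harmonic diffeomorphism from $\D$ onto a parabolic Cartan--Hadamard surface whose curvature satisfies $-1<K<0$ and tends to $0$ at infinity.
\end{corollary}

We know of no earlier counterexample. If no condition is imposed on the curvature, there is also an elementary one (Remark \ref{rem:strip}).

We next give a version of the conjecture which is true. Let $V(r)$ be the area of the ball $B(y_0,r)$ in $Y$. It is classical that $Y$ is parabolic if
\begin{equation}\label{eq:growth}
 \int^\infty\frac{r\,dr}{V(r)}=\infty
\end{equation}
(see \cite{Gri99}).

\begin{theorem}\label{thm:heinz}
Let $Y$ be a complete noncompact oriented Riemannian surface of finite topological type which satisfies \eqref{eq:growth}. If there is a harmonic diffeomorphism from $X$ onto $Y$, then $X$ is parabolic.
\end{theorem}

Condition \eqref{eq:MRR} implies $V(r)=O(r^2\log r)$ \cite[Section 3]{MRR19}. Hence Theorem \ref{thm:heinz} contains the results of Heinz and Schoen, and that of \cite{MRR19} for surfaces of finite type. It also applies to every metric which is bi-Lipschitz to the Euclidean one. The growth rate is sharp, since for each $\delta>0$ there are rotationally symmetric planes with $V(r)\sim r^2(\log r)^{1+\delta}$ which are conformal to $\D$. The assumption on the topology is needed as well.

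\begin{theorem}\label{thm:example}
There is a harmonic diffeomorphism from a non-parabolic Riemann surface onto a complete surface $Y$ of constant curvature $-1$ with
\begin{equation*}
 V(r)=O\bigl(\log r\,(\log\log r)^2\bigr).
\end{equation*}
\end{theorem}

This $Y$ is parabolic, and it satisfies \eqref{eq:MRR} up to the factor $(\log\log r)^2$.

Our starting point is the idea behind the harmonic maps compactification of Teichm\"uller space, due to Wolf \cite{Wol89} for closed surfaces and to Sakai \cite{Sak22} for punctured surfaces. There the target metric is compared with the vertical measured foliation of the Hopf differential. Length is bounded below by the transverse measure. When the Hopf differential is large, the vertical arcs collapse and the norm of the Beltrami differential approaches $1$. We use this comparison in the pointwise form
\begin{equation}\label{eq:intro}
 u^\ast g_Y=dx^2+\lambda,
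\end{equation}
where $|dx|$ is the transverse measure and $\lambda$ is a conformal metric on $X$.

We outline the proofs. For Theorem \ref{thm:heinz}, we use \eqref{eq:intro} and the area of $Y$ to bound the measure of the set of vertical leaves which meet a ball. This transfers the area growth of $Y$ to a complete conformal metric on $X$. For Theorem \ref{thm:example}, we choose a Hopf differential with simple poles at the punctures and with very wide vertical cylinders, whose core curves collapse.

In \cite{Wol89,Sak22} the curvature is $-1$, so the Hopf differential determines $\lambda$. For the Main Theorem we choose the two terms of \eqref{eq:intro} separately. On each of many small disks we make the collapse as strong as the Beltrami differential of $F$ requires. We let $\lambda$ blow up at the boundary of each disk, which allows us to join the disks by Runge's theorem while keeping the curvature small and negative (Lemma \ref{lem:extension}). The resulting conformal structure is correct only up to an error which is small in measure, and we remove this error by a small deformation of the map (Lemma \ref{lem:correction}).

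The use of Runge's theorem to construct complete surfaces goes back to Jorge and Xavier \cite{JX80}. Correcting a conformal structure step by step along an exhaustion is an idea found in R\"uedy \cite{Rue71} and in Bishop and Rempe \cite{BR21}.

\section{Background}

\subsection{Harmonic maps}

Let $u\colon X\to(Y,g_Y)$ be a diffeomorphism. We decompose $g=u^\ast g_Y$ by type as
\begin{equation*}
 g=\Phi+e+\overline\Phi,
\end{equation*}
where $e$ is a smooth conformal metric and $\Phi$ is the \textit{Hopf differential}. Since $g$ is positive definite, $e>2|\Phi|$. A diffeomorphism is harmonic if and only if $\Phi$ is holomorphic \cite{Sam78}. We often identify $(Y,g_Y)$ with $(X,g)$.

Suppose that $\Phi$ is holomorphic, and put $q=4\Phi$. Away from its zeros, $q=d\zeta^2$ in a natural coordinate $\zeta=x+iy$. The \textit{vertical leaves} are the curves on which $x$ is constant, and $|q|=dx^2+dy^2$ is the \textit{flat metric}. Setting $\lambda=e-2|\Phi|$, we obtain
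\begin{equation}\label{eq:split}
 g=dx^2+\lambda .
\end{equation}
If $\lambda=l\,|d\zeta|^2$, then $g=(1+l)dx^2+l\,dy^2$. The next proposition can be read off from this expression.

\begin{prop}\label{prop:basic}
The following hold.
\begin{enumerate}[(I)]
 \item $\int_c|dx|\leq\ell_g(c)$ for every piecewise smooth curve $c$.
 \item The smooth conformal metric $m=2e=2\lambda+|q|$ satisfies $m\geq g$ and $m\geq|q|$.
 \item $dA_g\geq dA_\lambda$ and $dA_g\geq|dx|\,ds_g$, where $ds_g$ is the $g$-length element of the vertical leaves.
\end{enumerate}
\end{prop}

In Section \ref{sec:main} we use \eqref{eq:split} to define metrics. For a holomorphic function $h$ and a smooth conformal metric $\lambda$, we put
\begin{equation*}
 g(h,\lambda)=(d\re h)^2+\lambda .
\end{equation*}
Let $K(h,\lambda)$ be its curvature. Let $\mu(h,\lambda)$ be its Beltrami differential, so that $g(h,\lambda)$ is proportional to $|dz+\mu\,d\bar z|^2$.

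\begin{prop}\label{prop:formulae}
The identity map $X\to(X,g(h,\lambda))$ is harmonic, and $p\mapsto(p,\im h(p))$ is a conformal minimal embedding of $X$ in $(X,g(h,\lambda))\times\R$. If $\lambda=e^\varphi|dz|^2$ in a local coordinate, then
\begin{align}
 K(h,\lambda)&=-\frac{\Delta\varphi}{2(e^\varphi+|h'|^2)}-\frac{|h''-\varphi_zh'|^2}{(e^\varphi+|h'|^2)^2},\label{eq:K}\\
 \mu(h,\lambda)&=\frac{\overline{h'}^{\,2}}{\bigl(\sqrt{e^\varphi+|h'|^2}+\sqrt{e^\varphi}\bigr)^2}\,\frac{d\bar z}{dz}.\label{eq:mu}
\end{align}
In particular, $K(h,\lambda)<0$ wherever $\lambda$ has negative curvature.
\end{prop}

\begin{proof}
The Hopf differential is $dh^2/4$, which is holomorphic. The map $(\id,\im h)$ is harmonic and induces the conformal metric $\lambda+|dh|^2$, so it is minimal.

The metric $g(h,\lambda)$ is the induced metric of the graph of $\re h$ in $(X,\lambda)\times\R$. With $W^2=1+e^{-\varphi}|h'|^2$, the Gauss equation gives
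\begin{equation*}
 K(h,\lambda)=W^{-2}K_\lambda+W^{-4}{\det}_\lambda\operatorname{Hess}_\lambda(\re h).
\end{equation*}
Since $K_\lambda=-\frac12e^{-\varphi}\Delta\varphi$ and $\operatorname{Hess}_\lambda(\re h)=\re\bigl((h''-\varphi_zh')dz^2\bigr)$, we obtain \eqref{eq:K}. Finally, a metric $A^2dx^2+B^2dy^2$ with $A^2-B^2=1$ has Beltrami coefficient $(A-B)/(A+B)=(A+B)^{-2}$. This gives \eqref{eq:mu}.
\end{proof}

For hyperbolic targets we use the following existence theorem; see also \cite[Section 3]{Li19}.

\begin{theorem}[\cite{Wan92,WA94}]\label{thm:wan}
Let $X$ be a Riemann surface with a complete conformal hyperbolic metric $\sigma$, and let $\Phi$ be a holomorphic quadratic differential on $X$. Then there is a smooth conformal metric $H$ with $H\geq\sigma$ and $H>|\Phi|$ such that
\begin{equation*}
 g=\Phi+\bigl(H+|\Phi|^2/H\bigr)+\overline\Phi
\end{equation*}
has constant curvature $-1$.
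\end{theorem}

The solution is constructed on the universal cover, where it is unique, and so it descends to $X$. The Beltrami differential of $g$ has norm $|\Phi|/H$, and $g\geq(1-|\Phi|/H)^2H$. In a natural coordinate of $q=4\Phi$, the positive function $\omega=\frac12\log(H/|\Phi|)$ satisfies
\begin{equation}\label{eq:sinh}
 g=\cosh^2\omega\,dx^2+\sinh^2\omega\,dy^2,\qquad\Delta\omega=\sinh\omega\cosh\omega .
\end{equation}

\subsection{Open Riemann surfaces}\label{subsec:open}

An open Riemann surface is parabolic if and only if each compact subset has zero capacity \cite{Gri99}. For a surface of finite topological type, this means that every end is a puncture.

Let $q\not\equiv0$ be a holomorphic quadratic differential on a simply connected open Riemann surface $S$. We recall three facts from \cite[Sections 14--16 and 19]{Str84}. First, every vertical arc minimizes flat length in $S$. Second, a \textit{regular} vertical leaf, that is, one which does not run into a zero, leaves every compact subset of $S$ in both directions. Third, up to a null set, $S$ is a countable disjoint union of strips of regular vertical leaves. Hence $|dx|$ defines a measure $\tau$ on the set of regular vertical leaves, and
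\begin{equation}\label{eq:fubini}
 \int_Sf\,dx\,dy=\int\Bigl(\int_Lf\,|dy|\Bigr)d\tau(L)\qquad(f\geq0).
\end{equation}

An open set $\Omega\Subset X$, not necessarily connected, is called \textit{admissible} if it is smoothly bounded and $X-\overline\Omega$ has no relatively compact component. Every open Riemann surface is exhausted by connected admissible sets. By the Runge theorem of Behnke and Stein \cite[Section 25]{For81}, a function holomorphic near $\overline\Omega$ is the uniform limit, on a neighborhood of $\overline\Omega$, of holomorphic functions on $X$.

A nonempty admissible set has a defining function which is smooth and strictly subharmonic on all of $X$. Indeed, solve $\Delta\rho_0=1$ on $\Omega$ with zero boundary values, and extend $\rho_0$ smoothly to a neighborhood of $\overline\Omega$. Given a small neighborhood $U$ of $\overline\Omega$, there is a strictly subharmonic function $\psi$ on $X$ which is negative on $\overline\Omega$ and positive outside $U$ \cite[Theorem 5.1.6]{Hor90}. For large $C$, take the regularized maximum of $\rho_0$ and $C\psi$ on $U$, and take $C\psi$ outside $U$.

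Finally, every open Riemann surface has a holomorphic function without critical points \cite{GN67}. For quasiconformal and quasiregular maps we refer to \cite{AIM09}.

\section{Area growth and the vertical foliation}

\subsection{Surfaces of finite type}

In this subsection, we prove Theorem \ref{thm:heinz}. Let $g$ be a complete metric on $X$ with holomorphic Hopf differential, and let $m$ be the conformal metric of Proposition \ref{prop:basic}. Let $A$ be a closed annular neighborhood of an end, bounded by a smooth circle $\partial A$. We put $\ell=\ell_m(\partial A)$ and
\begin{equation*}
 B_r=\{p\in A\mid d_g(p,\partial A)<r\},\qquad B'_r=\{p\in A\mid d_m(p,\partial A)<r\}.
\end{equation*}
Since $m\geq g$, the metric $m$ is complete and $B'_r\subset B_r$.

\begin{prop}\label{prop:area}
There is a constant $C$ such that, for every $r\geq1$,
\begin{equation*}
 \Area_m(B'_r)\leq C\bigl(r^2+\Area_g(B_{2r})\bigr).
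\end{equation*}
\end{prop}

\begin{remark}
If $q=dh^2$, then $m$ is comparable to the metric of a minimal graph over $Y$. In that case an estimate of this kind follows from the classical calibration argument (see \cite{CMMR22}). For a general $q$ there is no height function, and we count vertical leaves instead.
\end{remark}

\begin{proof}
By (II) and (III) of Proposition \ref{prop:basic},
\begin{equation*}
 \Area_m(B'_r)\leq2\Area_g(B_r)+\Area_{|q|}(B'_r).
\end{equation*}
Thus we may assume $q\not\equiv0$, and it remains to estimate the flat area.

We first cut $A$ open along a ray adapted to both metrics. Take a unit speed $g$-geodesic $\gamma_0\colon[0,\infty)\to A$ with $d_g(\gamma_0(t),\partial A)=t$. Let $p_0$ be its last point with $d_m(p_0,\partial A)\leq r$. Let $\gamma$ be an $m$-shortest path from $\partial A$ to $p_0$, followed by the part of $\gamma_0$ after $p_0$. Then $\gamma$ is a proper simple ray, so $S=A-(\partial A\cup\gamma)$ is simply connected. By (I), the curve $c=\partial A\cup(\gamma\cap\overline{B_{2r}})$ satisfies
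\begin{equation}\label{eq:cut}
 \int_c|dx|\leq\ell+3r .
\end{equation}

Let $p\in S\cap B'_r$. An $m$-shortest path from $p$ to $\partial A$ stays in $B'_r$, so it misses the second part of $\gamma$. It also misses the first part. Otherwise, both being shortest paths to $\partial A$, it would be contained in the first part, whereas $p\notin\gamma$. Hence any two points of $S\cap B'_r$ have distance at most $2r+\ell$ in the flat path metric of $S$. Since vertical arcs are minimizing in $S$, every vertical leaf of $S$ meets $B'_r$ in a set of flat length at most $2r+\ell$. Let $\mathcal L$ be the set of regular vertical leaves of $S$ which meet $B'_r$. By \eqref{eq:fubini},
\begin{equation}\label{eq:flatarea}
 \Area_{|q|}(B'_r)\leq(2r+\ell)\,\tau(\mathcal L).
\end{equation}

Let $\mathcal L_1\subset\mathcal L$ consist of the leaves which are not contained in $B_{2r}$. Such a leaf meets $B_r$, so its part in $B_{2r}$ has $g$-length at least $r$. By (III) and \eqref{eq:fubini},
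\begin{equation*}
 r\,\tau(\mathcal L_1)\leq\Area_g(B_{2r}).
\end{equation*}

Now let $L\in\mathcal L-\mathcal L_1$. The set $S\cap B_{2r}$ is relatively compact in the bordered surface obtained by cutting $A$ along $\gamma$, so it has finite diameter in the flat path metric of $S$. Since $L$ is minimizing, it has finite flat length. It is proper in $S$, so it ends at points of $c$. Only finitely many leaves end at the zeros of $q$ on $c$, and every other point of $c$ is an endpoint of at most two leaves. Therefore, by \eqref{eq:cut},
\begin{equation*}
 \tau(\mathcal L-\mathcal L_1)\leq2\int_c|dx|\leq2\ell+6r .
\end{equation*}
Substituting the last two estimates into \eqref{eq:flatarea} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heinz}]
Every end has an annular neighborhood $A$ as above. Let $f_k$ be the function on $A$ which is $0$ on $B'_{2^k}$, is $1$ outside $B'_{2^{k+1}}$, and is affine in $d_m(\cdot,\partial A)$ in between. For large $k$, the set $B_{2^{k+2}}$ lies in $B(y_0,2^{k+3})$. Since $m$ is conformal, Proposition \ref{prop:area} shows that the Dirichlet integral $E_k$ of $f_k$ on $X$ satisfies
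\begin{equation*}
 E_k\leq C\bigl(1+4^{-k}V(2^{k+3})\bigr).
\end{equation*}
Condition \eqref{eq:growth} gives $\sum_k4^k/V(2^k)=\infty$, and hence $\sum_kE_k^{-1}=\infty$.

The gradients of the $f_k$ have essentially disjoint supports. So the convex combination of $f_1,\dots,f_n$ with weights proportional to $E_k^{-1}$ has Dirichlet integral $(\sum_{k\leq n}E_k^{-1})^{-1}$, which tends to $0$. This function vanishes on $\partial A$ and equals $1$ outside a compact set. Thus $A$ has infinite modulus, and the end is a puncture.
\end{proof}

\subsection{A hyperbolic surface of infinite type}

We now construct the example of Theorem \ref{thm:example}. For $n\geq2$, we put
\begin{equation*}
 c_n=\exp(2^n),\qquad w_n=c_n/n^2,\qquad k_n=n^22^n,
\end{equation*}
and $a_n=c_n/k_n$, $b_n=c_{n+1}/k_n$. Note that $b_n\leq w_{n+1}$. Let $C_n$ be the flat cylinder $[0,w_n]\times\R/c_n\Z$ with coordinate $\zeta=x+iy$, and let $\gamma_n$ be its core curve $\{x=w_n/2\}$.

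Divide the right boundary of $C_n$ into $k_n$ arcs of length $a_n$, and the left boundary of $C_{n+1}$ into $k_n$ arcs of length $b_n$. Glue the short arcs, in cyclic order and by translations, to the middle parts of the long arcs. Fold each of the $k_n$ remaining arcs of the left boundary of $C_{n+1}$ in half. Finally, fold the left boundary of $C_2$ onto a segment.

The result is a Riemann surface homeomorphic to the plane. On it, $d\zeta^2$ defines a meromorphic quadratic differential $q$, whose poles are simple and lie at the tips of the folds. Let $X$ be the complement of the poles. Let $g$ be the metric of curvature $-1$ given by Theorem \ref{thm:wan} for $\Phi=q/4$. The identity map $X\to(X,g)$ is harmonic, so Theorem \ref{thm:example} follows from the next two propositions.

\begin{prop}
The Riemann surface $X$ is not parabolic.
\end{prop}

\begin{proof}
We define a vector field $J$ on the part of $X$ beyond $\gamma_2$. On $C_2$ we set $J=(1/c_2,0)$. The cylinder $C_{n+1}$ is the union of $k_n$ rectangles $[0,w_{n+1}]\times[-b_n/2,b_n/2]$, each attached to $C_n$ along $\{x=0,\ |y|\leq a_n/2\}$. On each rectangle we put $s(x)=\min(a_n+x,b_n)$ and
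\begin{equation*}
 J=\frac{1}{k_ns(x)}\Bigl(1,\ \frac{y\,s'(x)}{s(x)}\Bigr)\quad\text{if }|y|<\frac{s(x)}2,\qquad J=0\quad\text{otherwise}.
\end{equation*}
This field is divergence free on each piece, and its normal components agree along all interfaces. Its flux through $\gamma_2$ is $1$. Moreover,
\begin{equation*}
 \int_{C_{n+1}}|J|^2\,dx\,dy\leq\frac{5}{4k_n}\Bigl(\log\frac{b_n}{a_n}+\frac{w_{n+1}}{b_n}\Bigr)=\frac54\Bigl(\frac1{n^2}+\frac1{(n+1)^2}\Bigr),
\end{equation*}
so $J\in L^2$. If $f$ is a smooth compactly supported function with $f=1$ on $\gamma_2$, then $1=|\int\langle\nabla f,J\rangle|\leq\|\nabla f\|_2\|J\|_2$. Hence $\gamma_2$ has positive capacity.
\end{proof}

\begin{prop}
The metric $g$ is complete, and its area growth satisfies $V(r)=O(\log r\,(\log\log r)^2)$.
\end{prop}

\begin{proof}
Let $X_n$ be the punctured disk bounded by $\gamma_n$. It has $2+\sum_{j<n}k_j=O(n^22^n)$ punctures. At a simple pole, $|\Phi|/H\leq|\Phi|/\sigma\to0$. Therefore, near each puncture, $g\geq\sigma/2$ and $g$ is quasiconformal to $\sigma$. So each puncture is a complete end of infinite modulus for $g$, that is, a cusp. By Proposition \ref{prop:basic} (I), a path which crosses $C_n$ has $g$-length at least $w_n$. Hence $g$ is complete.

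We next show that the vertical curve $\gamma_n$ collapses. This is the exponential estimate of \cite[Lemma 3.3]{Min92}, which is also used in \cite[Section 3.2]{Sak22}, and on a cylinder its proof is short. On the unit disk, the function $v=4/(1-|\zeta|^2)$ satisfies $\Delta v\leq v^3/2<\sinh v\cosh v$. By \eqref{eq:sinh} and the maximum principle, $\omega\leq4$ at every point of $C_n$ with $1\leq x\leq w_n-1$. Since $\Delta\omega\geq\omega$, a second comparison on this subcylinder gives
\begin{equation*}
 \omega\leq\frac{4\cosh(x-w_n/2)}{\cosh(w_n/2-1)} .
\end{equation*}
By the interior gradient estimate, $\omega+|\nabla\omega|\leq Ce^{-w_n/2}$ on $\gamma_n$.

By \eqref{eq:sinh}, the total geodesic curvature of $\gamma_n$ in the metric $g$ is $\pm\int_{\gamma_n}\omega_x\,dy$. It is $O(c_ne^{-w_n/2})$, and so it is bounded. The Gauss--Bonnet theorem now gives $\Area_g(X_n)=O(n^22^n)$.

Fix a base point in $X_2$, and let $w_{n-1}/2\leq r\leq w_n/2$ with $n\geq3$. By (I) again, the ball of radius $r$ lies in $X_n$. Since $\log r$ is comparable to $2^n$, the estimate for $V(r)$ follows.
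\end{proof}

\section{The realization of conformal structures}\label{sec:main}

\subsection{The extension lemma}

Throughout this section, we fix $F\colon X\to Y$, $d$ and $\eps$ as in the Main Theorem. We look for a pair $(h,\lambda)$ on $X$ such that $g(h,\lambda)$ is conformally equivalent to $Y$.

\begin{remark}\label{rem:strip}
The mechanism is visible in a simple example. On the strip $\{0<x<1\}\cong\D$, take $h=x+iy$ and $\lambda=l(x)(dx^2+dy^2)$. Choose an oscillating function $l>0$ such that both $\int l^{1/2}dx$ and $\int l^{-1/2}dx$ diverge at each end of $(0,1)$. The first condition makes $g(h,\lambda)$ complete. The second makes $\int\sqrt{1+1/l}\,dx+iy$ a conformal map from $g(h,\lambda)$ onto $\C$. This already contradicts the conjecture, but it gives no control of the curvature.
\end{remark}

\begin{definition}
Let $\Omega\subset X$ be admissible. A \textit{datum} on $\Omega$ is a pair $(h,\lambda)$ with the following properties.
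\begin{enumerate}
 \item The function $h$ is holomorphic near $\overline\Omega$.
 \item The metric $\lambda$ is a smooth conformal metric of negative curvature on $\Omega$.
 \item For one, and hence every, defining function $\rho$ of $\Omega$, the metric $\rho^4\lambda$ extends to a smooth positive conformal metric on $\overline\Omega$.
 \item $K(h,\lambda)>-\eps$ on $\Omega$.
\end{enumerate}
\end{definition}

By (2) and (4), we have $-\eps<K(h,\lambda)<0$. By (3), the metric $\lambda$ is complete on $\Omega$. Near $\partial\Omega$ we have $e^{-\varphi}=O(\rho^4)$, $\varphi_z=O(|\rho|^{-1})$ and $\Delta\varphi=O(\rho^{-2})$. Hence \eqref{eq:K} and \eqref{eq:mu} give
\begin{equation}\label{eq:decay}
 K(h,\lambda)=O(\rho^2),\qquad|\mu(h,\lambda)|=O(\rho^4),
\end{equation}
uniformly for $h$ in a bounded subset of $C^2(\overline\Omega)$. We extend $\mu(h,\lambda)$ by zero outside $\Omega$.

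\begin{lemma}\label{lem:extension}
Let $\Omega\Subset\Omega'$ be nonempty admissible sets, and let $(h,\lambda)$ be a datum on $\Omega$. Then there are data $(h_k,\lambda_k)$ on $\Omega'$ which converge to $(h,\lambda)$ in $C^\infty_{\mathrm{loc}}(\Omega)$ and satisfy $\mu(h_k,\lambda_k)\to\mu(h,\lambda)$ uniformly on $\Omega'$.
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, a small change of $h$ in $C^2(\overline\Omega)$ changes $K$ and $\mu$ by a uniformly small amount on $\Omega$. It also preserves (4), since $K+\eps$ extends to a positive continuous function on $\overline\Omega$. By Runge's theorem and a diagonal argument, we may therefore assume that $h$ is holomorphic on $X$. From now on $h$ is fixed.

Let $\rho$ and $\rho'$ be defining functions of $\Omega$ and $\Omega'$ which are strictly subharmonic on $X$. Choose a smooth conformal metric $\lambda_0$ on $X$ with $\lambda=\rho^{-4}\lambda_0$ on $\Omega$. We take gradients and Laplacians with respect to $\lambda_0$. The positive constants $c$ and $C$ below do not depend on the parameter $t$.

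We first remove the blow-up along $\partial\Omega$. Fix a smooth convex increasing function $\chi\colon\R\to\R$ which equals $-4\log(-s)$ for $s\leq-1$ and is affine for $s\geq0$. For $0<t\leq1$, put $\chi_t(s)=\chi(s/t)-4\log t$. Then $\chi_t(s)=-4\log(-s)$ for $s\leq-t$. For $s\geq-t$, scaling gives
\begin{equation}\label{eq:chi}
 e^{\chi_t}\geq t^{-4},\qquad\frac4t\leq\chi_t'\leq Ce^{\chi_t/4},\qquad0\leq\chi_t''\leq Ce^{\chi_t/2}.
\end{equation}

We next create a blow-up along $\partial\Omega'$. Choose a smooth convex nondecreasing function $\kappa\colon(-\infty,0)\to[0,\infty)$ which vanishes on $\rho'(\overline\Omega)$ and equals $-4\log(-s)$ plus a constant near $s=0$. The function $\beta=\kappa\circ\rho'$ vanishes on $\overline\Omega$, and on $\Omega'$ it satisfies
\begin{equation}\label{eq:beta}
 \beta\geq0,\qquad|\nabla\beta|\leq Ce^{\beta/4},\qquad0\leq\Delta\beta\leq Ce^{\beta/2}.
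\end{equation}

We set $\psi_t=\chi_t\circ\rho+\beta$ and $\lambda_t=e^{\psi_t}\lambda_0$ on $\Omega'$. This metric satisfies (3), and it equals $\lambda$ on $\{\rho\leq-t\}$. On $\Omega'\cap\{\rho\geq-t\}$, the estimates \eqref{eq:chi} and \eqref{eq:beta} and the strict subharmonicity of $\rho$ give
\begin{equation*}
 e^{\psi_t}\geq t^{-4},\qquad|\nabla\psi_t|\leq Ce^{\psi_t/4},\qquad\frac ct\leq\Delta\psi_t\leq Ce^{\psi_t/2}.
\end{equation*}
The curvature of $\lambda_0$ is bounded on $\overline{\Omega'}$, so $\lambda_t$ has negative curvature on this set when $t$ is small. The first two derivatives of $h$ are also bounded on $\overline{\Omega'}$. Hence, on the same set, \eqref{eq:K} and \eqref{eq:mu} give
\begin{align*}
 |K(h,\lambda_t)|&\leq C(1+\Delta\psi_t)e^{-\psi_t}+C(1+|\nabla\psi_t|^2)e^{-2\psi_t}\leq Ct^2,\\
 |\mu(h,\lambda_t)|&\leq Ce^{-\psi_t}\leq Ct^4 .
\end{align*}
Thus $(h,\lambda_t)$ is a datum on $\Omega'$ for small $t$. By \eqref{eq:decay}, we also have $|\mu(h,\lambda)|\leq Ct^4$ on $\{\rho\geq-t\}$. Letting $t\to0$, we obtain the lemma.
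\end{proof}

The set $\Omega$ in Lemma \ref{lem:extension} may have many components. This allows us to prescribe the Beltrami differential on the new part of the surface.

\begin{prop}\label{prop:density}
Let $\Omega\Subset\Omega'$ be admissible, where $\Omega$ may be empty, and let $(h,\lambda)$ be a datum on $\Omega$. Let $\nu$ be a measurable Beltrami differential on $\Omega'$ with $\|\nu\|_\infty<1$ and $\nu=\mu(h,\lambda)$ almost everywhere on $\Omega$. Then there are data $(h_k,\lambda_k)$ on $\Omega'$ such that
\begin{enumerate}
 \item $(h_k,\lambda_k)\to(h,\lambda)$ in $C^\infty_{\mathrm{loc}}(\Omega)$, and
 \item $\mu(h_k,\lambda_k)\to\nu$ in measure on $\Omega'$, with $\sup_k\|\mu(h_k,\lambda_k)\|_\infty<1$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Lebesgue differentiation theorem and the Vitali covering theorem, $\nu$ can be approximated in measure on $\Omega'-\overline\Omega$ by differentials of the form
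\begin{equation*}
 \sum_{j=1}^N\nu_j\,\frac{d\bar w_j}{dw_j}\,\mathbf 1_{D_j},\qquad\nu_j\in\C,\quad|\nu_j|\leq\|\nu\|_\infty .
\end{equation*}
Here the $D_j=\{|w_j|<1\}$ are coordinate disks with disjoint closures in $\Omega'-\overline\Omega$. Removing finitely many disjoint closed disks does not disconnect a surface. Hence $\Omega''=\Omega\cup D_1\cup\dots\cup D_N$ is admissible.

By \eqref{eq:mu}, there is $a_j\in\C$ with $\mu(a_jw_j,|dw_j|^2)=\nu_j\,d\bar w_j/dw_j$. For $\delta,M>0$, we extend $(h,\lambda)$ to $D_j$ by
\begin{equation*}
 h=Ma_jw_j,\qquad\lambda=M^2\Bigl(1+\frac{\delta}{(1-|w_j|^2)^4}\Bigr)|dw_j|^2 .
\end{equation*}
Conditions (1) and (3) of the definition are clear. Condition (2) holds because $-4\log(1-|w_j|^2)$ is strictly subharmonic and $s\mapsto\log(1+\delta e^s)$ is convex with positive derivative.

On $D_j$, the Beltrami differential does not depend on $M$. Its norm is at most $|\nu_j|$, and it converges pointwise to $\nu_j\,d\bar w_j/dw_j$ as $\delta\to0$. We fix a small $\delta$. For $M=1$ the curvature on $D_j$ is bounded, by \eqref{eq:decay}, and it scales by $M^{-2}$. So (4) holds for large $M$.

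We have obtained a datum on $\Omega''$ whose Beltrami differential is bounded by $\|\nu\|_\infty$ and is as close to $\nu$ in measure as we wish. Lemma \ref{lem:extension}, applied to $\Omega''\Subset\Omega'$, completes the proof.
\end{proof}

\subsection{The correction of the conformal structure}

A small change of the Beltrami differential may change the Riemann surface $Y$. The next lemma shows that it can be absorbed by a small deformation, at the price of a change outside the given compact set. A closely related statement, for differentials supported on sets of small area, appears in \cite{BR21}.

\begin{lemma}\label{lem:correction}
Let $E\subset Y$ be compact. Let $\nu_k$ be Beltrami differentials on $Y$ which vanish outside $E$, satisfy $\sup_k\|\nu_k\|_\infty<1$, and tend to $0$ in measure. Then, for large $k$, there are quasiconformal homeomorphisms $G_k\colon Y\to Y$ with Beltrami differential $\nu_k$ on $E$, which equal the identity outside a fixed compact set and converge uniformly to the identity.
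\end{lemma}

\begin{proof}
Let $z\colon Y\to\C$ be a holomorphic function without critical points. Take a smoothly bounded domain $U$ with $E\subset U\Subset Y$, and let $Z$ be its double. We first perturb $z$ to a solution of the Beltrami equation on $U$.

Let $\theta_1,\dots,\theta_p$ be a basis of the holomorphic $1$-forms on $Z$. They are linearly independent on $Z-\overline U$. Hence there are smooth $(0,1)$-forms $\eta_j$ supported there with $\int_Z\theta_i\wedge\eta_j=\delta_{ij}$. For a $(0,1)$-form $\alpha\in L^2(Z)$, Serre duality gives a unique function $T\alpha\in W^{1,2}(Z)$ of mean zero with
\begin{equation*}
 \bar\partial T\alpha=\alpha-\sum_j\Bigl(\int_Z\theta_j\wedge\alpha\Bigr)\eta_j .
\end{equation*}
The operator $T$ is bounded, and $\bar\partial T\alpha=\alpha$ on $U$.

By Stokes' theorem, $\|\partial v\|_2=\|\bar\partial v\|_2$ for $v\in W^{1,2}(Z)$. Therefore $\partial T$ is an isometry on the closed subspace of finite codimension where all $\int_Z\theta_j\wedge\alpha$ vanish. Using the orthogonal projection onto this subspace, we write $\partial T=S+R$, where $\|S\|\leq1$ and $R$ has finite rank. By dominated convergence, $\|\nu_kR\|\to0$. Thus $\limsup_k\|\nu_k\partial T\|<1$, and
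\begin{equation*}
 \alpha_k=(1-\nu_k\partial T)^{-1}(\nu_k\,dz)
\end{equation*}
is defined for large $k$ and tends to $0$ in $L^2$.

The function $z_k=z+T\alpha_k$ satisfies $\bar\partial z_k=\alpha_k=\nu_k\partial z_k$ on $U$, and $z_k\to z$ in $W^{1,2}(U)$. Uniformly quasiregular functions with bounded Dirichlet integrals are locally equicontinuous. Hence $z_k\to z$ locally uniformly on $U$. On $U-E$ these functions are holomorphic, so their derivatives converge locally uniformly there as well.

Take $\xi\in C_c^\infty(U)$ with $\xi=1$ near $E$, and put $\tilde z_k=z+\xi(z_k-z)$ on $Y$. For large $k$ this function is quasiregular. Since $z$ is locally biholomorphic and $\tilde z_k-z$ is uniformly small and compactly supported, we can define $G_k(y)$ as the point near $y$ with $z(G_k(y))=\tilde z_k(y)$. The map $G_k$ is quasiregular and has Beltrami differential $\nu_k$ on $E$. It equals the identity outside the support of $\xi$, and it converges uniformly to the identity. It is proper and has degree one. A nonconstant quasiregular map is open, discrete and sense-preserving, so $G_k$ is a homeomorphism.
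\end{proof}

\subsection{The harmonic diffeomorphism}

We now combine Proposition \ref{prop:density} and Lemma \ref{lem:correction}.

\begin{proof}[Proof of the Main Theorem]
Take an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $X$ by connected admissible sets. Put $\Omega_0=\emptyset$, and fix $p_0\in\Omega_1$. Homeomorphisms of surfaces can be approximated by diffeomorphisms in the fine topology, so there is an orientation-preserving diffeomorphism $F_0\colon X\to Y$ with $d(F_0,F)<\eps/2$.

We construct data $(h_n,\lambda_n)$ on $\Omega_n$ and locally quasiconformal homeomorphisms $F_n\colon X\to Y$ such that, for $n\geq1$,
\begin{enumerate}[(a)]
 \item the Beltrami differential of $F_n$ equals $\mu(h_n,\lambda_n)$ on $\Omega_n$, and
 \item $d(F_n,F_{n-1})<2^{-n-1}\eps$ on $X$.
\end{enumerate}

Suppose that the construction has been carried out up to $n\geq0$. We apply Proposition \ref{prop:density} to $\Omega_n\Subset\Omega_{n+1}$, taking for $\nu$ the Beltrami differential of $F_n$. We obtain a sequence of data on $\Omega_{n+1}$, with Beltrami differentials $\mu_k$. Push the conformal structure $\mu_k$ forward by $F_n$, and let $\nu_k$ be the resulting Beltrami differential on $F_n(\Omega_{n+1})$, extended by zero. On $\Omega_{n+1}$ we have
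\begin{equation*}
 |\nu_k|\circ F_n=\Bigl|\frac{\mu_k-\nu}{1-\bar\nu\mu_k}\Bigr| .
\end{equation*}
Since $F_n$ preserves null sets, the $\nu_k$ satisfy the assumptions of Lemma \ref{lem:correction} with $E=F_n(\overline{\Omega_{n+1}})$. For large $k$, the $k$-th datum and the map $F_{n+1}=G_k\circ F_n$ satisfy (a) and (b). By increasing $k$, we can also make the new datum as close to $(h_n,\lambda_n)$ as we wish in $C^\infty_{\mathrm{loc}}(\Omega_n)$.

We use this freedom as follows. Since $\lambda_n$ is complete on $\Omega_n$, there is a smoothly bounded compact set $L_n\subset\Omega_n$, containing $\overline{\Omega_{n-1}}$ and $p_0$ in its interior, such that the pair $(h,\lambda)=(h_n,\lambda_n)$ satisfies
\begin{equation}\label{eq:open}
 \lambda>0\ \text{ and }\ -\eps<K(h,\lambda)<0\ \text{ on }L_n,\qquad d_\lambda(p_0,\partial L_n)>n .
\end{equation}
These conditions are open in $C^2(L_n)$. Choose $0<\delta_n\leq1$ such that they hold for every pair within distance $\delta_n$ of $(h_n,\lambda_n)$ in $C^2(L_n)$. For all $1\leq n\leq j$, we require that $(h_{j+1},\lambda_{j+1})$ differ from $(h_j,\lambda_j)$ by less than $2^{-j}\delta_n$ in $C^{j+1}(L_n)$. This imposes only finitely many conditions at each step.

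Then $(h_n,\lambda_n)$ converges in $C^\infty_{\mathrm{loc}}(X)$ to a pair $(h,\lambda)$ which satisfies \eqref{eq:open} for every $n$. Hence $\lambda$ is complete. The metric $g=g(h,\lambda)\geq\lambda$ is complete as well, and $-\eps<K_g<0$ on $X$.

By (b), the maps $F_n$ converge uniformly to a map $u\colon X\to Y$ with $d(u,F)<\eps\leq1$. Since $d$ is complete and $F$ is proper, $u$ is proper. By (a), on each compact subset of $X$ the maps $F_n$ are uniformly quasiconformal for large $n$, and their Beltrami differentials converge uniformly to $\mu(h,\lambda)$. Therefore $u$ solves the Beltrami equation with coefficient $\mu(h,\lambda)$. In other words, $u$ is holomorphic for the conformal structure of $g$, and in particular it is smooth.

Being proper, $u$ is nonconstant, and so it is open and surjective. It is injective because it is a nonconstant limit of locally uniformly quasiconformal homeomorphisms. Thus $u$ is a conformal diffeomorphism from $(X,g)$ onto $Y$.

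We put $g_Y=u_\ast g$. This is a smooth complete conformal metric on $Y$ with $-\eps<K_{g_Y}\circ u<0$. By Proposition \ref{prop:formulae}, the map $u\colon X\to(Y,g_Y)$ is harmonic, and the graph of $\im h\circ u^{-1}$ is an entire minimal graph conformally equivalent to $X$.
\end{proof}

\end{document}
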